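\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ll}{\mathcal L}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Tt}{\mathcal T}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\vol}{\operatorname{vol}}

\title{\bfseries\Large Extremal graphs of given size for paths, cycles\\ and graphs with a fractional perfect matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Let $N(m,H)$ be the largest number of copies of $H$ in a graph with $m$ edges. In 1981 Alon found $N(m,H)$ asymptotically when $H$ has a fractional perfect matching. We find it exactly, with all extremal graphs, for every large $m$ and every connected such $H$ that has at most one leaf or has a vertex of degree two. The colexicographic graph is extremal, except that a clique with a triangle removed is better when $m+3$ is a triangular number and $H$ is triangle-free with maximum degree at least three. For all other connected graphs with a fractional perfect matching, the colexicographic graph fails at infinitely many further values of $m$. We also show that a path of even length at least six has a unique extremal graph for large $m$, namely a complete split graph with at most one extra vertex. Together these results solve, for every length and all large $m$, the problem of Bollob\'as and Sarkar on the maximum number of paths in a graph of given size.

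\medskip
\noindent{\small\textbf{\textit{Keywords.}} Subgraph counting; Kruskal--Katona theorem; Path; Cycle; Stability}

\smallskip
\noindent{\small\textbf{\textit{AMS subject classifications.}} 05C35, 05C30, 05C38}

\section{Introduction}

All graphs in this paper are finite and simple, and isolated vertices are ignored. The \emph{size} of a graph is its number of edges. We write $P_h$ and $C_h$ for the path and the cycle on $h$ vertices, and a \emph{leaf} is a vertex of degree one. For a graph $H$, let $N(m,H)$ be the maximum number of subgraphs isomorphic to $H$ in a graph of size $m$. A graph of size $m$ attaining this maximum is called \emph{extremal} for $H$. We say that $H$ has a \emph{fractional perfect matching} if it has a spanning subgraph in which every component is a single edge or a cycle.

The Kruskal--Katona theorem \cite{Katona,Kruskal} gives $N(m,H)$ when $H$ is complete: the first $m$ pairs in colexicographic order form an extremal graph. Alon \cite{Alon81} began the study of general $H$ and found the order of magnitude of $N(m,H)$ in all cases. For a graph $H$ on $h$ vertices with a fractional perfect matching, he proved that
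\begin{equation}\label{eq:alon}
N(m,H)=(1+o(1))\frac{(2m)^{h/2}}{|\operatorname{Aut}(H)|}.
\end{equation}
For every other $H$ the exponent of $m$ exceeds $h/2$, so cliques are far from extremal. Friedgut and Kahn \cite{FK} extended the order of magnitude to hypergraphs. Janson, Oleszkiewicz and Ruci\'nski \cite{JOR} treated hosts with a given order as well as a given size, and applied their bounds to upper tails in random graphs; see also \cite{AK,GNPV} for that version of the problem. Recently Kuang and Wang \cite{KW} proved Alon's conjecture that $N(m,H)$, divided by the appropriate power of $m$, always converges.

Exact results are much scarcer. Star forests were studied by Alon \cite{Alon86} and F\"uredi \cite{Furedi}, and again in \cite{KW}. Bollob\'as and Sarkar \cite{BS1} took up the problem of determining $N(m,H)$ for paths. They solved it asymptotically for every length. For length three they proved a bound that is attained when $m\ge10$ is a triangular number. In a second paper \cite{BS2} they solved the case of length four for all large $m$; when $m$ is even the extremal graph is $K_{2,m/2}$. To our knowledge, no longer path has been solved for all large $m$, and no exact form of \eqref{eq:alon} is known for general $H$. The related problem for planar hosts of given order has been solved asymptotically for cycles and for paths of even length \cite{LW1,LW2,Lv}.

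In this paper we obtain an exact form of \eqref{eq:alon} and settle the problem for paths, in both cases for large $m$. Throughout, we write
\[
m=\binom k2+r,\qquad 0\le r<k,
\]
and $(x)_j:=x(x-1)\cdots(x-j+1)$. For a connected graph $H$ on at least three vertices, $\delta^*=\delta^*(H)$ denotes the smallest degree in $H$ that exceeds one.

Three constructions occur. The \emph{colexicographic graph} $\Ll_m$ consists of $K_k$ and one further vertex joined to $r$ of its vertices. If $r=k-3$, then $\Tt_m$ denotes the graph obtained from $K_{k+1}$ by deleting the three edges of a triangle. Finally, given $q$, write $m-\binom q2=qn+s$ with $0\le s<q$. The graph $\Ss_{m,q}$ consists of $K_q$, an independent set of $n$ vertices joined to all of $K_q$, and one further vertex joined to $s$ vertices of $K_q$.

\begin{theorem}\label{thm:main}
Let $H$ be a connected graph on at least three vertices with a fractional perfect matching. Assume that $H$ has at most one leaf or has a vertex of degree two. Then the following hold for all sufficiently large $m$.
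\begin{itemize}
\item[(i)] If $r\ge\delta^*$ and $r\ne k-3$, then $\Ll_m$ is the only extremal graph.
\item[(ii)] If $r<\delta^*$, then $\Ll_m$ is extremal. If $H$ has no leaf, the extremal graphs are the graphs of size $m$ that contain $K_k$. If $H$ has a leaf, they are those in which some $K_k$ meets every edge.
\item[(iii)] Let $r=k-3$. If $H$ contains a triangle, then $\Ll_m$ is the only extremal graph. If $H$ is triangle-free with maximum degree at least three, then $\Tt_m$ is the only extremal graph. Otherwise the extremal graphs are $\Ll_m$ and $\Tt_m$.
\end{itemize}
\end{theorem}

The assumption on the degrees is necessary: if it fails, then $\Ll_m$ is not extremal for any large $m$ with $r=2$ (see Section~\ref{sec:remarks}). The theorem covers, for example, all connected regular graphs other than $K_2$, all Hamiltonian graphs and all paths of odd length at least three.

Paths of even length have no fractional perfect matching, and their extremal graphs look quite different. For $t\ge2$, let $q(t)$ be the positive integer $j$ that maximizes
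\[
f_t(j):=\frac{(j)_t}{j^{t+1}}.
\]
It is unique by Lemma~\ref{lem:q}. The first values are $q(2)=2$, $q(3)=5$, $q(4)=8$ and $q(5)=13$.

\begin{theorem}\label{thm:even}
Let $t\ge3$. For all sufficiently large $m$, the only extremal graph for $P_{2t+1}$ is $\Ss_{m,q(t)}$.
\end{theorem}

\begin{corollary}\label{cor:formulas}
Fix $h\ge3$. For all sufficiently large $m$,
\[
N(m,C_h)=\frac{(k)_h}{2h}+\binom r2(k-2)_{h-3}.
\]
If $h$ is even, then also
\[
N(m,P_h)=\frac{(k)_h}{2}+r(k-1)_{h-2}+(h-2)\binom r2(k-2)_{h-3}.
\]
\end{corollary}

Theorem~\ref{thm:even} shows that length four is exceptional. For longer paths of even length, complete bipartite graphs are asymptotically optimal but are never extremal for large $m$.

The plan of our proofs comes from Feng, Lu and Wu \cite{FLW}, who maximized the tensor spectral radius of a hypergraph without long Berge cycles. They sort the vertices by weight, discard the edges with two light vertices, and bound the main term by an elementary symmetric polynomial. Stability then gives a core to which almost every vertex has a complete link. To reach the exact result, they assign each exceptional edge to a vertex outside the core and show that these edges weigh less than the missing ones.

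Here the weight of an edge is the number of copies of $H$ through it, and the fixed number of edges takes the place of their sparsity bound. For Theorem~\ref{thm:even} the core has bounded order, as in \cite{FLW}. For Theorem~\ref{thm:main} it is an almost complete graph on about $k$ vertices, and two further steps are needed. We first prove that an extremal graph has only $o(k)$ vertices outside the core. We then treat the ranges $r=o(k)$ and $k-r=o(k)$, where the main terms no longer separate the candidates, by estimates whose error terms shrink with the distance from $\Ll_m$.

\section{Preliminaries}

An \emph{embedding} of $H$ in $G$ is an injective homomorphism, and $\emb(H,G)$ denotes the number of embeddings. This is $|\operatorname{Aut}(H)|$ times the number of copies of $H$, so we may count embeddings instead of copies. An embedding \emph{uses} the images of the vertices and edges of $H$. For $U\subseteq V(G)$, let $\vol(U):=\sum_{u\in U}d(u)$, and let $e(U)$ be the number of edges inside $U$. Put $\lambda:=\sqrt{2m}$, so that $\lambda=k+O(1)$.

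Asymptotic notation refers to a sequence of graphs with $m\to\infty$ and $H$ fixed. All estimates are uniform over the vertices and edges involved.

Let $H$ be connected, with $h\ge3$ vertices and a fractional perfect matching. We fix a spanning subgraph whose components are edges and cycles, and call these components the \emph{pieces} of $H$. Each leaf forms a piece with its neighbor, and that neighbor is not a leaf. Moving one step along each piece gives a permutation of $V(H)$ that sends every vertex to a neighbor. Hence
\begin{equation}\label{eq:hall}
|N_H(J)|\ge|J|\qquad\text{for every independent set }J\subseteq V(H).
\end{equation}
Let $\ell$ be the number of leaves of $H$, and define
\[
\Phi(x):=\sum_{a\in V(H)}x^{d_H(a)}.
\]
Since $H$ has a vertex of degree at least two, $\Phi'$ is strictly increasing on $[0,1]$, and
\begin{equation}\label{eq:Phi}
\Phi(x)\ge \ell x+x^h\qquad(0\le x\le1).
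\end{equation}
Sorting the embeddings in $\Ll_m$ by the vertex, if any, that is sent outside the clique gives
\begin{equation}\label{eq:colex}
\emb(H,\Ll_m)=(k)_h+\sum_{a\in V(H)}(r)_{d_H(a)}\,\bigl(k-d_H(a)\bigr)_{h-1-d_H(a)}.
\end{equation}

The first lemma is a local form of the standard trace bound for cycles.

\begin{lemma}\label{lem:pieces}
Let $G$ have size $m$, let $Q$ be an edge or a cycle on $p$ vertices, and let $a\in V(Q)$ and $w\in V(G)$. At most $d(w)\lambda^{p-2}$ homomorphisms $Q\to G$ send $a$ to $w$. In particular, $\hom(Q,G)\le\lambda^p$. If $Q$ is a cycle, then the number sending $a$ to $w$ is also at most
\[
d(w)\sqrt{\vol(N(w))}\,\lambda^{p-3}.
\]
\end{lemma}

\begin{proof}
The claims are clear for an edge, so let $Q$ be a cycle. Let $A$ be the adjacency matrix of $G$ and $z$ the indicator vector of $N(w)$. The number in question is $(A^p)_{ww}=z^{\mathsf T}A^{p-2}z$. The operator norm of $A$ is at most its Frobenius norm $\lambda$, and $\|z\|^2=d(w)$. This gives the first bound, and summing over $w$ gives $\hom(Q,G)\le\lambda^p$. The columns of $A$ indexed by $N(w)$ form a matrix of Frobenius norm $\sqrt{\vol(N(w))}$. Thus $\|Az\|\le\|z\|\sqrt{\vol(N(w))}$, which gives the last bound.
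\end{proof}

For paths of even length we need two more facts.

\begin{lemma}\label{lem:path}
Let $a_1,\ldots,a_t$ be vertices of a graph. The number of paths $v_1v_2\cdots v_{2t+1}$ with $v_{2i}=a_i$ for all $i$ is at most $d(a_1)\cdots d(a_t)\min_i d(a_i)$.
\end{lemma}

\begin{proof}
Let $a_j$ have the smallest degree. The vertices $v_1,v_3,\ldots,v_{2j-1}$ are neighbors of $a_1,\ldots,a_j$, respectively, and $v_{2j+1},v_{2j+3},\ldots,v_{2t+1}$ are neighbors of $a_j,\ldots,a_t$.
\end{proof}

\begin{lemma}\label{lem:q}
For $t\ge2$, the function $f_t$ has a unique maximizer $q(t)$ among the positive integers. If $t\ge3$, then $q(t)\ge2t-1$.
\end{lemma}

\begin{proof}
We have $f_t(j)=0$ for $j<t$, and $f_t(j)\le1/j$ for all $j$. For $j\ge t$, the difference $f_t(j+1)-f_t(j)$ has the sign of $g(u)$, where
\[
u=\frac1{j+1},\qquad g(u)=(1-u)^{t+1}-(1-tu).
\]
The function $g$ is strictly convex on $[0,1]$, with $g(0)=0$ and $g'(0)<0$. Moreover, $g(u)=0$ would give $j^{t+1}=(j+1)^t(j+1-t)$, which is impossible because $j$ and $j+1$ are coprime. So $f_t$ first increases strictly and then decreases strictly on $j\ge t$, and its maximizer is unique.

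Now let $t\ge3$ and $j=2t-2$. Truncating the binomial expansion after the cubic term gives
\[
\frac{g(u)}u\ge\binom{t+1}2u\left(1-\frac{(t-1)u}3\right)-1 .
\]
The right side equals $\frac65\cdot\frac{13}{15}-1>0$ for $t=3$, and is at least $\frac{10}7\cdot\frac56-1>0$ for $t\ge4$. Hence $q(t)\ge2t-1$.
\end{proof}

\section{Asymptotics and stability}

We begin by locating the core for Theorem~\ref{thm:main}. In the next two statements, $H$ is any connected graph on $h\ge3$ vertices with a fractional perfect matching. Lemma~\ref{lem:pieces}, applied to each piece, gives $\emb(H,G)\le\lambda^h$. Since $\emb(H,\Ll_m)\ge(k)_h$, this recovers \eqref{eq:alon}. For complete $H$, stability results of the following kind go back to Keevash \cite{Keevash}.

\begin{theorem}\label{thm:clique}
Suppose that $G$ has size $m$ and $\emb(H,G)\ge(1-o(1))\lambda^h$. Then there is a set $S$ of $(1+o(1))k$ vertices such that every vertex of $S$ has $(1-o(1))k$ neighbors in $S$, and only $o(k^2)$ edges of $G$ are not contained in $S$.
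\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eq:P4}
\hom(P_4,G)\ge(1-o(1))\lambda^4 .
\end{equation}
If all pieces are edges, then two of them are joined by an edge of $H$. Hence $\emb(H,G)\le\hom(P_4,G)\lambda^{h-4}$, and \eqref{eq:P4} follows. Suppose instead that some piece is a cycle $C_p$, and let $\rho$ be the spectral radius of the adjacency matrix $A$ of $G$. Then
\[
\emb(H,G)\le\operatorname{tr}(A^p)\lambda^{h-p}\le\rho^{p-2}\lambda^{h-p+2},
\]
so $\rho\ge(1-o(1))\lambda$. Now \eqref{eq:P4} follows from $\hom(P_4,G)\ge\hom(C_4,G)\ge\rho^4$.

Define a probability measure on $V(G)$ by $\pi(u)=d(u)/(2m)$. By \eqref{eq:P4}, there is a positive $\varepsilon=o(1)$ with
\[
\sum_u\pi(u)\pi(N(u))\ge1-\varepsilon^2.
\]
By Markov's inequality, the set $T=\{u:\pi(N(u))\ge1-\varepsilon\}$ satisfies $\pi(T)\ge1-\varepsilon$. Let $S_0$ be a smallest set with $\pi(S_0)\ge1-\varepsilon$. Then $|T|\ge|S_0|$, and every vertex of $T$ has degree at least $|S_0|$. Therefore $|S_0|^2\le2m$.

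On the other hand, $e(S_0)\ge(1-2\varepsilon)m$. It follows that $|S_0|=(1+o(1))k$ and that at most $2\varepsilon m$ pairs in $S_0$ are non-edges. Only $o(k)$ vertices of $S_0$ have more than $\sqrt\varepsilon\,k$ non-neighbors in $S_0$. Removing them leaves the required set $S$.
\end{proof}

Theorem~\ref{thm:clique} does not bound the number of vertices of small degree. For this we use extremality.

\begin{lemma}\label{lem:few}
Let $G$ be extremal for $H$. For every $\eta>0$ there is $\varepsilon>0$ such that, for large $m$, fewer than $\eta k$ edges meet the set $W=\{w:d(w)\le\varepsilon k\}$. Consequently, $G$ has $(1+o(1))k$ vertices.
\end{lemma}

\begin{proof}
Put $c=\min\{1/2,(\eta/2)^{h-1}\}$, and choose $\varepsilon>0$ with $4h\sqrt\varepsilon<c$. Take $S$ from Theorem~\ref{thm:clique}; it is disjoint from $W$. Let $R$ be the number of edges meeting $W$, so that $\vol(W)\le2R$. For $w\in W$ and large $m$ we have
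\[
\vol(N(w))\le d(w)|S|+o(k^2)\le2\varepsilon\lambda^2 .
\]

Let $a$ be a vertex of $H$ that is not a leaf. We use Lemma~\ref{lem:pieces} to bound the number of embeddings that send $a$ into $W$. If the piece containing $a$ is a cycle, this number is at most
\[
\sum_{w\in W}d(w)\sqrt{\vol(N(w))}\,\lambda^{h-3}\le4\sqrt\varepsilon\,R\lambda^{h-2}.
\]
If the piece is an edge, then $a$ has a neighbor in another piece, and this neighbor must go into $N(w)$ when $a$ goes to $w$. The number is then at most
\[
\sum_{w\in W}d(w)\vol(N(w))\lambda^{h-4}\le4\sqrt\varepsilon\,R\lambda^{h-2}.
\]
Every other embedding that meets $W$ sends some leaf into $W$ and its neighbor outside $W$. For each leaf there are at most $R\lambda^{h-2}$ such embeddings. Thus deleting $W$ destroys at most $(\ell+4h\sqrt\varepsilon)R\lambda^{h-2}$ embeddings.

Suppose that $R\ge\eta k$, and put $y=R/|S|$, so that $y\ge\eta/2$. Delete $W$, add $\lfloor y\rfloor$ new vertices joined to all of $S$, and add one more joined to $(y-\lfloor y\rfloor)|S|$ vertices of $S$. The size is again $m$. Since $G[S]$ is almost complete, a new vertex with $x|S|$ neighbors lies in $(\Phi(x)+o(1))k^{h-1}$ embeddings whose other vertices are in $S$. By \eqref{eq:Phi}, the number of new embeddings is at least
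\[
\bigl(\ell y+\lfloor y\rfloor+(y-\lfloor y\rfloor)^h-o(y)\bigr)k^{h-1}
\ge(\ell+c-o(1))R\lambda^{h-2}.
\]
This exceeds the loss, contrary to extremality. Hence $R<\eta k$.

It follows that $|W|\le2\eta k$. The vertices outside $S\cup W$ have degree greater than $\varepsilon k$ and total degree $o(k^2)$, so there are $o(k)$ of them. As $\eta$ is arbitrary, $G$ has $(1+o(1))k$ vertices.
\end{proof}

We turn to paths of even length, where the core is bounded. Their asymptotic maximum is due to Bollob\'as and Sarkar \cite{BS1}; what we need is the structure.

\begin{theorem}\label{thm:core}
Let $t\ge2$ and $q=q(t)$, and let $G$ be extremal for $P_{2t+1}$. Then there is a set $X$ of $q$ vertices such that every vertex outside $X$ has degree $o(m)$, and $(1+o(1))m/q$ vertices outside $X$ are adjacent to all of $X$.
\end{theorem}

\begin{proof}
Write $f=f_t$. The graph $K_{q,\lfloor m/q\rfloor}$ shows that
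\begin{equation}\label{eq:lower}
\emb(P_{2t+1},G)\ge(f(q)-o(1))m^{t+1}.
\end{equation}
Let $d_1\ge d_2\ge\cdots$ be the degrees of $G$, followed by zeros, and put
\[
\sigma_j=d_1+\cdots+d_j,\qquad \omega_j=j(d_j-d_{j+1}).
\]
Let $e_t$ be the $t$th elementary symmetric polynomial. Lemma~\ref{lem:path} and Maclaurin's inequality give
\begin{align*}
\emb(P_{2t+1},G)&\le t!\sum_{i_1<\cdots<i_t}d_{i_1}\cdots d_{i_t}\cdot d_{i_t}\\
&=t!\sum_j(d_j-d_{j+1})\,e_t(d_1,\ldots,d_j)
\le\sum_j\omega_jf(j)\sigma_j^t .
\end{align*}

Fix $M\ge q$. Since $\sum_j\omega_j=2m$, $\sigma_j\le2m$ and $f(j)\le1/j$, the terms with $j>M$ sum to at most $(2m)^{t+1}/M$. For the other terms we use
\[
\sum_{j\le M}\omega_j\le\sigma_M\le m+M^2.
\]
Put $\gamma=f(q)-\max_{j\ne q}f(j)$, which is positive by Lemma~\ref{lem:q}. We obtain
\[
\frac{\emb(P_{2t+1},G)}{m^{t+1}}\le f(q)-\gamma+\gamma\,\frac{\omega_q}m+\frac{2^{t+1}}M+o(1).
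\]
As $M$ is arbitrary, comparison with \eqref{eq:lower} yields $\omega_q\ge(1-o(1))m$. But $\omega_q\le qd_q\le\sigma_q\le m+q^2$. Therefore $d_i=(1+o(1))m/q$ for $i\le q$, and $d_{q+1}=o(m)$.

Let $X$ consist of the $q$ vertices of largest degree. By Lemma~\ref{lem:path}, at most $d_{q+1}(2m)^t=o(m^{t+1})$ embeddings have a vertex outside $X$ in an even position. Each of the $(q)_t$ ways to fill the even positions from $X$ extends to at most $(1+o(1))(m/q)^{t+1}$ embeddings. By \eqref{eq:lower}, each of them attains this bound asymptotically. Taking $v_2=a$ and $v_4=b$, we see that any two vertices $a,b\in X$ have $(1-o(1))m/q$ common neighbors. Hence the neighborhoods of the vertices of $X$ differ pairwise in $o(m)$ vertices, and the theorem follows.
\end{proof}

\section{Proof of the exact theorems}

Until the proof of Theorem~\ref{thm:main} is complete, $H$ satisfies the assumptions of that theorem. We first compare $\Ll_m$ with two kinds of nearby graphs. The first kind consists of a clique with a few edges added.

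\begin{lemma}\label{lem:added}
Let $G$ have size $m$ and contain a clique $K$ of order $k$, and put $W=V(G)\setminus K$.
\begin{itemize}
\item[(i)] If $r<\delta^*$, then $\emb(H,G)=(k)_h+\ell\,(r-e(W))(k-1)_{h-2}$.
\item[(ii)] If $\delta^*\le r=o(k)$ and $|W|\ge2$, then $\emb(H,G)<\emb(H,\Ll_m)$ for large $m$.
\end{itemize}
\end{lemma}

\begin{proof}
Exactly $r$ edges meet $W$. In (i), only leaves can be sent into $W$. At most one of them is sent there, since either $\ell\le1$, or $\delta^*=2$ and $r\le1$. Its neighbor goes into $K$, and the formula follows.

For (ii), write $\delta=\delta^*$. List the vertices of $W$ as $w_1,w_2,\ldots$, starting with one of largest degree. Assign each edge meeting $W$ to its first endpoint in this list. Let $r_i$ be the number of edges assigned to $w_i$, and let $c_i$ be the number of neighbors of $w_i$ in $K$. Then $c_i\le r_i\le r_1$ and $\sum_i r_i=r$. Call an edge \emph{exceptional} if it meets $W$ and avoids $w_1$. The number of exceptional edges is $D:=r-r_1$. Since $(r_i)_\delta\le r_i(r_1-1)(r-2)_{\delta-2}$ and $r\ge\delta$, we have
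\begin{equation}\label{eq:convex}
(r)_\delta-\sum_i(r_i)_\delta\ge rD(r-2)_{\delta-2}=\Omega(Dr^{\delta-1}).
\end{equation}

For an embedding in $G$, let $J\subseteq V(H)$ be the preimage of $W$, and put $N[J]=J\cup N_H(J)$. There are $(k)_h$ embeddings with $J=\varnothing$. The number with $J=\{a\}$ is
\begin{equation}\label{eq:single}
\sum_i(c_i)_{d_H(a)}\,\bigl(k-d_H(a)\bigr)_{h-1-d_H(a)}.
\end{equation}
As $\sum_i c_i\le r$, this is at most the term of $a$ in \eqref{eq:colex}.

Next consider the embeddings that use an exceptional edge and satisfy $|N[J]|=v$. There are $O(D)$ ways to choose this edge and its preimage, which lies in $N[J]$. Each of the other $v-2$ vertices of $N[J]$ goes to an endpoint of an edge meeting $W$, and the remaining vertices go into $K$. This gives $O(Dr^{v-2}k^{h-v})$ embeddings. Hence the number of embeddings that use an exceptional edge and have $|N[J]|\ge\delta+2$ is
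\begin{equation}\label{eq:error}
O(Dr^\delta k^{h-\delta-2}).
\end{equation}

\smallskip
\noindent\emph{Case 1: $H$ has a leaf.}
Compare \eqref{eq:single} with \eqref{eq:colex} for one leaf and for one vertex of degree $\delta$. By $\sum_i c_i=r-e(W)$ and \eqref{eq:convex}, the number of embeddings with $|J|\le1$ falls short of $\emb(H,\Ll_m)$ by
\begin{equation}\label{eq:deficit}
\Omega\bigl(e(W)k^{h-2}+Dr^{\delta-1}k^{h-\delta-1}\bigr).
\end{equation}
Here $e(W)+D>0$, because $w_2$ is not isolated.

Now let $|J|\ge2$. If $J$ is not independent, then the embedding uses an edge inside $W$ and an adjacent edge. There are $O(e(W)rk^{h-3})$ such embeddings. If $J$ is independent, then the embedding uses an exceptional edge, and we claim that $|N[J]|\ge\delta+2$. This is clear if $J$ contains a vertex that is not a leaf. Otherwise $\ell\ge2$, so $\delta=2$, and the claim follows from \eqref{eq:hall}. These embeddings are therefore counted by \eqref{eq:error}. Since $r=o(k)$, both counts are negligible compared with \eqref{eq:deficit}.

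\smallskip
\noindent\emph{Case 2: $H$ has no leaf.}
Now $\delta$ is the minimum degree of $H$. If $D=0$, then $w_2,w_3,\ldots$ have degree one and lie in no embedding. Also $c_1<r$, so \eqref{eq:single} is strictly smaller than the term in \eqref{eq:colex} when $d_H(a)=\delta$. Thus we may assume $D\ge1$.

Every embedding with $|J|\ge2$ uses an exceptional edge, because it uses at least two edges at some $w_i\ne w_1$. So those with $|J|\ge2$ and $|N[J]|\ge\delta+2$ are counted by \eqref{eq:error}. Those with $|J|=1$ and $|N[J]|\ge\delta+2$ are bounded by the terms of \eqref{eq:colex} with $d_H(a)>\delta$.

It remains to count the embeddings with $|N[J]|=\delta+1$. Let $w_i$ be the first vertex of $W$ in the image, and let $a$ be its preimage. Then $a$ has degree $\delta$, and $N[J]$ consists of $a$ and its neighbors. The edges at $a$ go to edges assigned to $w_i$, and all vertices outside $N[J]$ go into $K$. For a given $a$, the number of these embeddings is therefore at most
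\[
\sum_i(r_i)_\delta\,k^{h-\delta-1}
\le\sum_i(r_i)_\delta\,(k-\delta)_{h-\delta-1}+O(r^\delta k^{h-\delta-2}).
\]
The last error is absorbed by \eqref{eq:error}, as $D\ge1$. Using \eqref{eq:convex}, we conclude that
\[
\emb(H,\Ll_m)-\emb(H,G)\ge\Omega(Dr^{\delta-1}k^{h-\delta-1})-O(Dr^\delta k^{h-\delta-2})>0 .\qedhere
\]
\end{proof}

The second kind of nearby graph is a clique with a few edges removed. We write $K_n-F$ for $K_n$ with the edges of a subgraph $F$ deleted. Let $\tau$ be the number of triangles in $H$, and put $\kappa=\sum_{a\in V(H)}\binom{d_H(a)}3$.

\begin{lemma}\label{lem:removed}
If $F\subseteq K_n$ has $p=o(n)$ edges, two of which are disjoint, then
\[
\emb(H,K_n-F)<\emb(H,K_n-K_{1,p})
\]
for large $n$. Furthermore,
\begin{equation}\label{eq:triangle}
\emb(H,K_n-K_3)-\emb(H,K_n-K_{1,3})=6\kappa\,(n-4)_{h-4}-6\tau\,(n-3)_{h-3},
\end{equation}
where the first term is absent if $h=3$.
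\end{lemma}

\begin{proof}
Let $Q$ range over the subgraphs of $H$ without isolated vertices, including the empty one, and write $v(Q)$ for the order of $Q$. By inclusion--exclusion,
\begin{equation}\label{eq:IE}
\emb(H,K_n-F)=\sum_Q(-1)^{e(Q)}\emb(Q,F)\,\bigl(n-v(Q)\bigr)_{h-v(Q)} .
\end{equation}
For $F=K_3$ and $F=K_{1,3}$, the terms with $e(Q)\le2$ agree, and \eqref{eq:triangle} follows.

Now let $F$ have $D\ge1$ pairs of disjoint edges. We examine how each term of \eqref{eq:IE} changes when $K_{1,p}$ is replaced by $F$.
\begin{itemize}
\item The terms with $e(Q)\le1$ do not change.
\item If $Q=K_{1,2}$, then $\emb(Q,F)=(p)_2-2D$, so the term decreases by $2D(n-3)_{h-3}$. There is at least one such $Q$.
\item If $Q$ is a triangle, the term does not increase.
\item Let $Q=K_{1,i}$ with $i\ge3$. Then $(p)_i-\emb(Q,F)$ counts the sequences of $i$ distinct edges of $F$ with no common vertex. Such a sequence contains two disjoint edges or forms a triangle. Since $F\ne K_3$, every triangle of $F$ has an edge that is disjoint from another edge of $F$, so $F$ has $O(Dp)$ triangles. The change is thus $O(Dp^{i-2}n^{h-1-i})=O(Dpn^{h-4})$.
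\item Every other $Q$ has two disjoint edges. Then $\emb(Q,K_{1,p})=0$ and $\emb(Q,F)=O(Dp^{v(Q)-4})$, so the change is $O(Dn^{h-4})$.
\end{itemize}
Since $p=o(n)$, the total change is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that, for large $m$, every extremal graph $G$ satisfies one of the following:
\begin{equation}\label{eq:list}
G\cong\Ll_m;\qquad r=k-3\text{ and }G\cong\Tt_m;\qquad r<\delta^*\text{ and }K_k\subseteq G .
\end{equation}
This suffices. Part (i) is then immediate, and part (ii) follows from Lemma~\ref{lem:added}(i). Part (iii) follows from \eqref{eq:triangle}, because $\Ll_m=K_{k+1}-K_{1,3}$ when $r=k-3$.

Suppose that there is an infinite sequence of extremal graphs $G$ violating \eqref{eq:list}. Take $S$ from Theorem~\ref{thm:clique}. By Lemma~\ref{lem:few}, $G$ has $n=(1+o(1))k$ vertices, and hence only $o(n^2)$ non-edges. Put $x_v=d(v)/n$. For a pair $uv$, let $\mu(uv)$ be the number of embeddings in $G+uv$ that use the edge $uv$. The following estimates hold for $G$, and for every graph on $V(G)$ that differs from $G$ in $O(n)$ pairs.
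\begin{itemize}
\item[(a)] The number of embeddings that use $v$ is $(\Phi(x_v)+o(1))n^{h-1}$.
\item[(b)] We have $\mu(uv)\le(\Phi'(x_v)+o(1))n^{h-2}$, with equality if $x_u=1-o(1)$.
\end{itemize}
To see (a), send a vertex $a$ to $v$, its neighbors into $N(v)$, and the other vertices anywhere. This gives $x_v^{d_H(a)}n^{h-1}$ maps, and all but $o(n^{h-1})$ of them are embeddings. For (b), also send one of the $d_H(a)$ neighbors of $a$ to $u$. This gives $d_H(a)x_v^{d_H(a)-1}n^{h-2}$ maps. If $x_u=1-o(1)$, then all but $o(n^{h-2})$ of them are embeddings in $G+uv$.

After passing to a subsequence, we may assume that $\min_v x_v$ tends to a limit $\xi\in[0,1]$.

\smallskip
\noindent\emph{Case 1: $\xi=1$.}
Write $G=K_n-F$, so that $F$ has maximum degree $o(n)$. Suppose that $e(F)\ge2\gamma n$ along a subsequence, for some fixed $\gamma\in(0,1)$. Choose a vertex $v$, delete $\lfloor\gamma n\rfloor$ edges at $v$, and add equally many edges of $F$ that avoid $v$. By (a) and (b), the number of embeddings changes by
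\[
\bigl(\gamma\Phi'(1)-\Phi(1)+\Phi(1-\gamma)+o(1)\bigr)n^{h-1}.
\]
This is positive because $\Phi$ is strictly convex, a contradiction. Hence $e(F)=o(n)$. By Lemma~\ref{lem:removed}, $F$ has no two disjoint edges, so it is empty, a star or a triangle. Thus $G$ is $\Ll_m$ or $\Tt_m$, contrary to its choice.

\smallskip
\noindent\emph{Case 2: $\xi<1$.}
Let $e$ be an edge at a vertex of minimum degree, and let $uw$ be a non-edge. Only $O(n^{h-3})$ embeddings in $G+uw$ use both $e$ and $uw$. Replacing $e$ by $uw$ cannot increase the count, so $\mu(uw)\le\mu(e)+O(n^{h-3})$. As $\Phi'$ is strictly increasing, (b) gives
\begin{equation}\label{eq:swap}
x_w\le\xi+o(1)\quad\text{whenever $w$ has a non-neighbor $u\ne w$ with $x_u=1-o(1)$.}
\end{equation}

Put $K=\{w:x_w\ge(1+\xi)/2\}$ and $W=V(G)\setminus K$. Then $S\subseteq K$ and $W\ne\varnothing$. By \eqref{eq:swap}, each $w\in K$ is adjacent to all of $S\setminus\{w\}$, so $x_w=1-o(1)$. A second use of \eqref{eq:swap} shows that $K$ is a clique. Each $w\in W$ has a non-neighbor in $S$, and therefore $x_w=\xi+o(1)$. If $|W|=1$, then $G\cong\Ll_m$. So $W$ contains two vertices $v$ and $w$.

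If $\xi>0$, fix $\gamma$ with $0<\gamma<\min\{\xi,1-\xi\}$. Delete $\lfloor\gamma n\rfloor$ edges between $v$ and $K$, and add equally many between $w$ and $K$. By (a), the count changes by
\[
\bigl(\Phi(\xi+\gamma)+\Phi(\xi-\gamma)-2\Phi(\xi)+o(1)\bigr)n^{h-1}>0,
\]
a contradiction.

If $\xi=0$, then all vertices of $W$ have degree $o(k)$. By Lemma~\ref{lem:few}, only $o(k)$ edges meet $W$. Hence $|K|=k$ and $r=o(k)$. Since $G$ violates \eqref{eq:list}, we have $r\ge\delta^*$. Now Lemma~\ref{lem:added}(ii) contradicts the extremality of $G$.
\end{proof}

Corollary~\ref{cor:formulas} follows from Theorem~\ref{thm:main} and \eqref{eq:colex}, since $\Ll_m$ is extremal for these graphs for every large $m$. It remains to treat paths of even length.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $G$ be extremal, put $q=q(t)$, and take $X$ from Theorem~\ref{thm:core}. Let $Y=V(G)\setminus X$. Call a vertex of $Y$ \emph{full} if it is adjacent to all of $X$, and let $n=(1+o(1))m/q$ be the number of full vertices. All but $o(m)$ edges join $X$ to a full vertex, so only $o(m)$ vertices of $Y$ are not full.

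\smallskip
\noindent\emph{Step 1: $Y$ is independent.}
Let $e$ be an edge inside $Y$, and consider a path on $2t+1$ vertices through $e$. Deleting the two ends of $e$ leaves two segments, one of which has odd order. The vertex of that segment next to $e$ has $o(m)$ possible values, because it is a neighbor of a vertex of $Y$. The remaining $2t-2$ vertices are covered by $t-1$ disjoint edges of the path. Hence $e$ is used by $o(m^t)$ embeddings. On the other hand, a new pendant edge at $X$ extends to $\Omega(m^t)$ paths that alternate between $X$ and full vertices. Replacing $e$ by such an edge would increase the count, so $e$ does not exist.

\smallskip
\noindent\emph{Step 2: at most one vertex of $Y$ is not full.}
Let $y\in Y$ have degree $s$, and let $a$ be a neighbor of $y$. Among the embeddings that use $ya$, only $O(m^{t-1})$ have at most $t$ vertices in $Y$. The others have vertices of $Y$ in all odd positions and vertices of $X$ in all even positions. The vertex $y$ occupies one of the two ends or one of the $t-1$ inner odd positions. Therefore $ya$ is used by $(u(s)+o(1))n^t$ embeddings, where
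\[
u(s)=2(q-1)_{t-1}+2(t-1)(s-1)(q-2)_{t-2}.
\]
The same estimate holds after a bounded number of edges meeting $X$ have been added or deleted. Note that $u$ is strictly increasing.

Suppose that $y,y'\in Y$ have degrees $s\le s'<q$. Delete an edge at $y$, and add a missing edge from $y'$ to $X$. The count changes by $(u(s'+1)-u(s)+o(1))n^t>0$, a contradiction.

\smallskip
\noindent\emph{Step 3: $X$ is a clique.}
Suppose that $a,b\in X$ are not adjacent. Adding $ab$ creates paths with $t+1$ vertices in $X$ and $t$ full vertices, in which $ab$ is the only edge inside $X$. Exactly one end of such a path lies in $Y$. There are two choices for that end. The vertices in $X$ leave $t$ gaps between them, and $ab$ fills one gap in one of two directions. Hence there are $(g+o(1))n^t$ such embeddings, where
\[
g=4t(q-2)_{t-1}=4t(q-t)(q-2)_{t-2}.
\]
Since $u(q)=2t(q-1)(q-2)_{t-2}$ and $q\ge2t-1$ by Lemma~\ref{lem:q}, we have $g\ge u(q)$.

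If $X$ contains two non-edges, add both of them and delete two edges at one full vertex. The count changes by at least
\[
\bigl(2g-u(q)-u(q-1)+o(1)\bigr)n^t>0 .
\]
If $ab$ is the only non-edge in $X$, add it and delete one edge at a full vertex. Choose $c\in X\setminus\{a,b\}$. In addition to the paths counted by $g$, we gain $\Omega(n^t)$ paths that contain $abc$, have $t+1$ vertices in $X$, and have both ends in $Y$. So the count increases here as well. Both cases contradict extremality.

\smallskip
The three steps show that $G\cong\Ss_{m,q}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The degree assumption in Theorem~\ref{thm:main} cannot be weakened. Let $H$ be connected with a fractional perfect matching, and suppose that it has at least two leaves and no vertex of degree two. Let $r=2$, and form $G$ by attaching pendant edges at two distinct vertices of $K_k$. In both $G$ and $\Ll_m$, only leaves can be sent outside the clique. Each graph therefore has $(k)_h+2\ell(k-1)_{h-2}$ embeddings that use at most one vertex outside the clique. Two leaves of $H$ have distinct neighbors by \eqref{eq:hall}, so $G$ also has embeddings that use both pendant vertices. Hence $\Ll_m$ is not extremal.

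For these graphs the failure is confined to small remainders. The degree assumption is used only in Lemma~\ref{lem:added}, which is applied only when $r=o(k)$. Thus, for each fixed $\eta>0$ and all large $m$ with $r\ge\eta k$, parts (i) and (iii) of Theorem~\ref{thm:main} hold for every connected graph on at least three vertices with a fractional perfect matching. We have not determined the best use of the $r$ extra edges when $r=o(k)$ and the degree assumption fails.

Steps 1 and 2 in the proof of Theorem~\ref{thm:even} also work for $t=2$. In that case $q=2$, and an edge inside $X$ lies on no path of length four, so it is absent from an extremal graph. This recovers the theorem of Bollob\'as and Sarkar \cite{BS2} and explains why length four behaves differently from the longer even lengths.

Our arguments give no explicit threshold for $m$, and it would be interesting to find the true thresholds for paths and cycles. Exact results for general graphs without a fractional perfect matching also remain open.

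\end{document}
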